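\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\title{Hypocoercivity of an anisotropic Oseen equation\\ via a divergence-free test field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Oseen-type equation on the 2D torus with drift $[\sin x_2,0]^\top$ and viscosity in the $x_2$-direction only was shown by Achleitner, Arnold and Mehrmann to converge exponentially to equilibrium. A short proof of their theorem is given, in which the equation is tested with one explicit divergence-free field. It recovers their estimate, including its constants, and improves the rate. The same computation applies to every bounded non-constant shear profile.
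\end{abstract}

\section{Introduction}

The subject of this paper is the decay of solutions to the anisotropic Oseen-type equation
\begin{equation}\label{oseen}
\begin{cases}
u_t=-b_1(x_2)\,\partial_1u-\nabla p+\nu\,\partial_2^2u\,, & t>0\,,\\
\diver u=0\,,
\end{cases}
\end{equation}
on the torus $\T^2=(\R/2\pi\Z)^2$, with $\nu>0$. It describes an incompressible field $u$, with pressure $p$, that is transported by a prescribed shear flow and diffuses in one direction. The viscosity does not act on the fields $[0,g(x_1)]^\top$, so these can decay only after the shear has deformed them. This is an instance of \emph{hypocoercivity} \cite{Vi09}.

For $b_1=\sin x_2$, Achleitner, Arnold and Mehrmann \cite[Theorem 5]{AAM} proved that $u(t)$ converges exponentially in $L^2$ to its mean value. They expand \eqref{oseen} into a Fourier series, transform the resulting infinite differential-algebraic systems to staircase form, and construct a weighted norm for each horizontal wave number $k_1\ne0$. The decay of these norms, uniformly in $k_1$, is then derived from the principal minors of a family of $5\times5$ matrices. They also conjectured that other non-constant profiles $b_1$ behave in the same way.

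Estimates that are uniform over a family of modes have since been developed in \cite{AAMN,RG25}, and for unbounded modal operators in \cite{RG26}. In those results the skew-adjoint parts of the modal generators are multiples of one operator. Because of the pressure, the modes of \eqref{oseen} are not of this form. We are not aware of another published proof of the theorem in \cite{AAM}.

Our proof uses a Lyapunov functional $\|u\|^2-2\eps\ip uw$. This type of functional, with a cross term built from antiderivatives of the undamped component, is due to H\'erau \cite{He06} and Dolbeault, Mouhot and Schmeiser \cite{DMS15}. Moreover, our cross term couples the same modes ($k_2=0$ with $k_2=\pm1$) as the weights in \cite{AAM}. The simplification comes from writing it with an explicit \emph{divergence-free} field $w$. The pressure then drops out, all wave numbers are treated at once, and only the inequalities of Poincar\'e, Cauchy--Schwarz and Young are needed. No result from the works above is used in the proof.

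In \S\ref{sec:frame} we fix the notion of solution and derive the energy balance. The decay theorem is proved in \S\ref{sec:sin}, with the estimate of \cite{AAM} as Corollary~\ref{cor:AAM}. Two by-products follow in \S\ref{sec:ext}: exponential decay for general profiles, and a short-time estimate.

\subsection*{Notation}

We write $\partial_j=\partial_{x_j}$. The $L^2$-inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$ of real functions and vector fields refer to the normalized Lebesgue measure on $\T^2$. The normalization does not affect the decay estimates. A bar denotes the average over $x_2$, and a prime the derivative of a function of one space variable. The space of periodic divergence-free $L^2$-fields is $\cH$. The Poincar\'e inequality is used in the form $\|f\|\le\|\partial_jf\|$, valid if the average of $f$ over $x_j$ vanishes.

\section{Analytic framework}\label{sec:frame}

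Let $b_1$ be bounded. By a \emph{solution} of \eqref{oseen} we mean a function $u\in C([0,\infty);\cH)$ such that
\begin{equation}\label{weak}
\ddt\ip u\varphi=\ip{u}{\,b_1\partial_1\varphi+\nu\,\partial_2^2\varphi}
\end{equation}
for all divergence-free trigonometric polynomials $\varphi$. The semigroup solutions considered in \cite{AAM} satisfy \eqref{weak}: for initial data in the domain of the generator this is an integration by parts, and it extends to all data by density. Existence and uniqueness are not needed for the estimates; for completeness they are shown in the appendix. For Lipschitz $b_1$ the pressure is, as in \cite{AAM}, the mean-free solution of
\begin{equation}\label{pressure}
\Delta p=-\partial_1(b_1'u_2)\,.
\end{equation}

Constant fields are solutions, and testing with them shows that the mean value $u_\infty\in\R^2$ of $u(t)$ is conserved. Let $S_N$ be the Fourier truncation to $|k_1|\le N$. It commutes with derivatives and with multiplication by $b_1(x_2)$, so it maps solutions to solutions. We call a solution \emph{band-limited} if $u=S_Nu$ for some $N$. Since $S_N(u(t)-u_\infty)\to u(t)-u_\infty$ in $\cH$, \emph{it suffices to prove $L^2$-decay estimates for band-limited solutions with zero mean}, provided that the constants do not depend on $N$.

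\begin{lemma}\label{lem:energy}
Band-limited solutions satisfy $\|u(t)\|^2+2\nu\int_0^t\|\partial_2u\|^2\ds=\|u(0)\|^2$.
\end{lemma}

\begin{proof}
The field $f:=b_1\partial_1u$ is continuous in $t$ with values in $L^2$, and $\ip fu=0$. Let $(\varphi_j)$ be the real Fourier basis of $\cH$, with $\partial_2^2\varphi_j=-\kappa_j^2\varphi_j$. By \eqref{weak}, the coefficients $c_j:=\ip u{\varphi_j}$ obey $\dot c_j+\nu\kappa_j^2c_j=-\ip f{\varphi_j}$. Multiply by $2c_j$, integrate in time and sum over $j$. The right-hand sides add up to $-2\int_0^t\ip fu\ds=0$.
\end{proof}

\section{Oseen-type equation with sinusoidal drift}\label{sec:sin}

In this section $b_1=\sin x_2$ and $K:=2\nu^2+4$. Up to and including Proposition~\ref{prop:key}, $u$ is a band-limited solution with zero mean.

\medskip\noindent
{\bf Splitting of the velocity:}
Averaging $\diver u=0$ over $x_2$ shows that $\bar u_1$ is constant, hence zero. Thus
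\[
u=\begin{bmatrix}0\\ g\end{bmatrix}+v\,,\qquad g(x_1,t):=\bar u_2\,,\qquad \bar v=0\,,\qquad \|u\|^2=\|g\|^2+\|v\|^2\,.
\]
Lemma~\ref{lem:energy} and the Poincar\'e inequality give, for a.e.\ $t$,
\begin{equation}\label{diss}
\ddt\|u\|^2\le-2\nu\|v\|^2\,.
\end{equation}
Testing \eqref{weak} with the fields $[0,\phi(x_1)]^\top$ yields
\begin{equation}\label{gt}
g_t=-m'\,,\qquad\text{where } m:=\overline{u_2\sin x_2}=\overline{v_2\sin x_2}\,,\qquad \|m\|\le\|v\|\,.
\end{equation}

\medskip\noindent
{\bf The test field:}
The term $\|g\|^2$ is missing in \eqref{diss}. To recover it, note that $g$ has zero mean, let $h(x_1,t)$ be the mean-free periodic solution of $h''=g$, and set
\[
w:=\begin{bmatrix}-h\cos x_2\\ h'\sin x_2\end{bmatrix}.
\]
This is a divergence-free trigonometric polynomial of fixed degree whose coefficients are $C^1$ in $t$. It satisfies $\bar w=0$ and $\partial_2^2w=-w$.

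\begin{proposition}\label{prop:key}
We have $|\ip uw|\le\|g\|\,\|v\|$ and
\begin{equation}\label{key}
\ddt\ip uw\ge\frac14\|u\|^2-K\|v\|^2\,.
\end{equation}
\end{proposition}

\begin{proof}
By the Poincar\'e inequality, $\|w\|^2=\frac12(\|h\|^2+\|h'\|^2)\le\|h'\|^2$. The fields $\partial_1w$ and $w_t$ have the same form as $w$, with $h'$ and $h_t$ in place of $h$. By \eqref{gt}, $h_t'$ is the mean-free part of $-m$. Hence
\begin{equation}\label{wbounds}
\|w\|\le\|h'\|\le\|g\|\,,\qquad\|\partial_1w\|\le\|h''\|=\|g\|\,,\qquad\|w_t\|\le\|h_t'\|\le\|v\|\,.
\end{equation}
Since $\bar w=0$, we have $\ip uw=\ip vw$, and the first claim follows.

By \eqref{weak} and the product rule,
\[
\ddt\ip uw=\ip uz\,,\qquad z:=\sin x_2\,\partial_1w-\nu w+w_t\,.
\]
The second component of $z$ has the average $\bar z_2=\overline{\sin^2x_2}\;h''=g/2$, and \eqref{wbounds} gives $\|z\|\le(1+\nu)\|g\|+\|v\|$. Therefore
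\[
\ip uz=\frac12\|g\|^2+\ip vz
\ge\frac12\|g\|^2-(1+\nu)\|g\|\,\|v\|-\|v\|^2
\ge\frac14\|g\|^2-\big(1+(1+\nu)^2\big)\|v\|^2\,.
\]
This implies \eqref{key}, because $\|g\|^2=\|u\|^2-\|v\|^2$ and $\frac54+(1+\nu)^2\le K$.
\end{proof}

\medskip\noindent
{\bf Exponential decay:}
It remains to combine \eqref{diss} and \eqref{key}.

\begin{theorem}\label{thm:main}
Let $b_1=\sin x_2$ and $0<\eps\le\eps_*:=\nu/(2\nu^2+4)$. Then every solution of \eqref{oseen} with $u(0)\in\cH$ satisfies
\begin{equation}\label{decay}
\|\nabla p(t)\|\le\|u(t)-u_\infty\|\le\sqrt{\frac{1+\eps}{1-\eps}}\;e^{-\eps t/5}\,\|u(0)-u_\infty\|\,,\qquad t\ge0\,.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{pressure}, $\nabla p=-\nabla\Delta^{-1}\partial_1\big((u-u_\infty)_2\cos x_2\big)$. The symbol $k_1k/|k|^2$ of $\nabla\Delta^{-1}\partial_1$ has length at most one, which gives the first inequality.

For the second one we may assume that $u$ is band-limited with zero mean. As $2\|g\|\,\|v\|\le\|u\|^2$, the locally absolutely continuous function $L:=\|u\|^2-2\eps\ip uw$ satisfies
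\[
(1-\eps)\|u\|^2\le L\le(1+\eps)\|u\|^2\,.
\]
From \eqref{diss}, \eqref{key}, $\eps K\le\nu$ and $\eps\le\frac14$ we obtain
\[
\ddt L\le-\frac\eps2\|u\|^2-2(\nu-\eps K)\|v\|^2\le-\frac{2\eps}5L\,.
\]
Hence $L(t)\le e^{-2\eps t/5}L(0)$, and \eqref{decay} follows.
\end{proof}

The estimate in \cite[Theorem 5]{AAM} involves a parameter $\alpha\in(0,\alpha_{\min})$, where $\alpha_{\min}\le\min\{1/\sqrt2,\nu\}$, and the number
\[
\lambda_{1,\min}=\frac{64\,\alpha}{625\,\nu^2}\Big(\frac{9}{40\sqrt2}\,\alpha^2-\Big(\frac{33}4+4\nu^2\Big)\nu\alpha+4\sqrt2\,\nu^2\Big)\,,
\]
see \cite[Appendix B.2]{AAM}. It is contained in Theorem~\ref{thm:main} for all values of the parameters.

\begin{corollary}\label{cor:AAM}
Let $b_1=\sin x_2$, $u(0)\in\cH$ and $0<\alpha<\min\{1/\sqrt2,\nu\}$. Then
\[
\|\nabla p(t)\|\le\|u(t)-u_\infty\|\le\sqrt{\frac{1+\sqrt2\,\alpha}{1-\sqrt2\,\alpha}}\;e^{-t\min(\nu,\,\lambda_{1,\min}/4)}\,\|u(0)-u_\infty\|\,,\qquad t\ge0\,.
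\]
\end{corollary}

\begin{proof}
Put $a:=\sqrt2\,\alpha$ and use \eqref{decay} with $\eps:=\min\{a,\eps_*\}$. The multiplicative constant is no larger than claimed, since $\eps\le a$. For the rate, $\frac9{40\sqrt2}\alpha^2\le\frac14\nu\alpha$ gives
\[
\frac{\lambda_{1,\min}}4\le\frac{64}{625}\Big(a-\frac{a^2}{4\eps_*}\Big)\le\frac{64}{625}\min\{a,\eps_*\}<\frac\eps5\,.\qedhere
\]
\end{proof}

The last display also shows that the rate of \cite{AAM} is improved by a factor of at least $125/64$.

\section{Extensions}\label{sec:ext}

\subsection{General shear profiles}

Let $b_1$ be bounded and not a.e.\ constant. Then it has a non-zero Fourier coefficient of some order $n\ge1$, so there is a phase $\theta$ such that
\[
\gamma:=\overline{b_1\chi}>0\qquad\text{for }\chi(x_2):=\tfrac1n\sin(nx_2+\theta)\,.
\]
Set $\beta:=\|b_1-\bar b_1\|_{L^\infty}$ and $K_b:=\frac\gamma2+\beta+\frac{(\beta+\nu n^2)^2}{2\gamma}$. The next result establishes, for bounded profiles, the exponential decay conjectured in \cite[\S4.2]{AAM}.

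\begin{proposition}\label{prop:general}
For $0<\eps\le\min\{\frac14,\nu/K_b\}$, every solution of \eqref{oseen} satisfies
\[
\|u(t)-u_\infty\|\le\sqrt{\frac{1+\eps}{1-\eps}}\;e^{-2\gamma\eps t/5}\,\|u(0)-u_\infty\|\,,\qquad t\ge0\,.
\]
If $b_1$ is Lipschitz, then also $\|\nabla p(t)\|\le\|b_1'\|_{L^\infty}\|u(t)-u_\infty\|$.
\end{proposition}

\begin{proof}
The pressure is estimated as before. Let $u$ be band-limited with zero mean. Passing to $u(x_1+\bar b_1t,x_2,t)$ replaces $b_1$ by $b_1-\bar b_1$ and changes neither the norms nor $\gamma$, so we assume $\bar b_1=0$. Define $g$, $v$, $h$ as in \S\ref{sec:sin}. Then \eqref{diss} holds, and $g_t=-m'$ with $m=\overline{b_1v_2}$ and $\|m\|\le\beta\|v\|$.

The field $w:=[-h\chi',\,h'\chi]^\top$ is divergence-free, with $\bar w=0$, $\partial_2^2w=-n^2w$ and $\|w\|\le\|h'\|$. As in \eqref{wbounds}, $\|w\|$ and $\|\partial_1w\|$ are at most $\|g\|$, and $\|w_t\|\le\beta\|v\|$. Now $z:=b_1\partial_1w-\nu n^2w+w_t$ has $\bar z_2=\gamma g$, so
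\[
\ddt\ip uw=\ip uz\ge\gamma\|g\|^2-(\beta+\nu n^2)\|g\|\,\|v\|-\beta\|v\|^2\ge\frac\gamma2\|u\|^2-K_b\|v\|^2\,.
\]
Thus $L:=\|u\|^2-2\eps\ip uw$ again lies between $(1\pm\eps)\|u\|^2$, and $\ddt L\le-\gamma\eps\|u\|^2\le-\frac45\gamma\eps L$.
\end{proof}

Constant profiles must be excluded, since they admit the undamped waves $[0,g(x_1-b_1t)]^\top$, as observed in \cite[\S4.1]{AAM}.

\subsection{Short-time behavior}

Let $b_1=\sin x_2$ again, and let $e^{-\mC t}$ be the solution operator on the fields in $\cH$ with zero mean. The lower bound $\|e^{-\mC t}\|\ge1-\frac\nu{12}t^3+\mathcal O(t^4)$ was derived in \cite[\S4.2]{AAM}. An upper bound of the same order follows from \eqref{key} with a cutoff in time. This is a standard device for observability estimates; see \cite{DHHM} for time-integrated arguments in hypocoercivity.

\begin{proposition}
For all $t>0$ we have $\displaystyle\|e^{-\mC t}\|^2\le\Big(1+\frac{\nu t^3}{8(Kt^2+8\pi^2)}\Big)^{-1}$.
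\end{proposition}

\begin{proof}
Let $u$ be band-limited with zero mean and $\sigma(s):=\sin(\pi s/t)$. Multiply \eqref{key} by $\sigma^2$ and integrate by parts over $[0,t]$. With $|\ip uw|\le\|u\|\,\|v\|$ we get
\begin{align*}
\frac14\int_0^t\sigma^2\|u\|^2\ds
&\le K\int_0^t\|v\|^2\ds+\frac{2\pi}t\int_0^t\sigma\|u\|\,\|v\|\ds\\
&\le\Big(K+\frac{8\pi^2}{t^2}\Big)\int_0^t\|v\|^2\ds+\frac18\int_0^t\sigma^2\|u\|^2\ds\,.
\end{align*}
By \eqref{diss}, $\int_0^t\sigma^2\|u\|^2\ds\ge\frac t2\|u(t)\|^2$ and $2\nu\int_0^t\|v\|^2\ds\le\|u(0)\|^2-\|u(t)\|^2$. Inserting these two bounds gives the claim.
\end{proof}

\section{Conclusions}

The exponential decay for \eqref{oseen} follows from the energy balance and one further inequality, obtained by testing with $w$. The argument uses only that the profile is bounded and has a non-zero Fourier coefficient of positive order. The constants are explicit, but we have not tried to optimize them.

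\appendix
\section{Existence and uniqueness of solutions}

Let $\Pi_L$ be the orthogonal projection of $L^2$ onto $\cH$. On $S_N\cH$ the operator $\nu\partial_2^2$ is self-adjoint and nonpositive, and $\Pi_Lb_1\partial_1$ is bounded. A bounded perturbation of the generator of a $C_0$-semigroup is again such a generator \cite[Theorem 3.1.1]{Pazy}. Hence, for $u_0\in\cH$, there is a band-limited solution $u^N$ with initial value $S_Nu_0$. By Lemma~\ref{lem:energy}, $\|u^N(t)-u^M(t)\|\le\|S_Nu_0-S_Mu_0\|$. So $u^N$ converges uniformly in $t$, and the limit satisfies \eqref{weak} with initial value $u_0$. Uniqueness follows by applying Lemma~\ref{lem:energy} to the truncations of the difference of two solutions.

\begin{thebibliography}{9}

\bibitem{AAM}
F.~Achleitner, A.~Arnold, V.~Mehrmann, Hypocoercivity in algebraically constrained partial differential equations with application to Oseen equations. J. Dynam. Differential Equations 37 (2025), 1747--1786. Numbering refers to arXiv:2212.06631.

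\bibitem{AAMN}
F.~Achleitner, A.~Arnold, V.~Mehrmann, E.\,A.~Nigsch, Long- and short-time behavior of hypocoercive evolution equations via modal decompositions. arXiv:2501.15879 (2025).

\bibitem{DHHM}
H.~Dietert, F.~H\'erau, H.~Hutridurga, C.~Mouhot, Trajectorial hypocoercivity and application to control theory. arXiv:2210.13893 (2022).

\bibitem{DMS15}
J.~Dolbeault, C.~Mouhot, C.~Schmeiser, Hypocoercivity for linear kinetic equations conserving mass. Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{He06}
F.~H\'erau, Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation. Asymptot. Anal. 46 (2006), 349--359.

\bibitem{Pazy}
A.~Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations. Springer, New York, 1983.

\bibitem{RG25}
M.~Roschkowski, H.~Gernandt, Long- and short-time behavior of hypocoercive evolution equations with higher index via modal decompositions. arXiv:2512.07617 (2025).

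\bibitem{RG26}
M.~Roschkowski, H.~Gernandt, A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems. arXiv:2612.15865 (2026).

\bibitem{Vi09}
C.~Villani, Hypocoercivity. Mem. Amer. Math. Soc. 202 (2009), no.~950.

\end{thebibliography}

\end{document}
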